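\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cc{{\mathcal C}}
\def\cd{{\mathcal D}}
\def\cf{{\mathcal F}}
\def\ch{{\mathcal H}}
\def\ck{{\mathcal K}}
\def\cl{{\mathcal L}}
\def\cam{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\ct{{\mathcal T}}
\def\cz{{\mathcal Z}}
\def\bc{{\mathbb C}}
\def\be{{\mathbb E}}
\def\bn{{\mathbb N}}
\def\br{{\mathbb R}}
\def\bt{{\mathbb T}}
\def\bz{{\mathbb Z}}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\Tr{\mathrm{Tr}}
\def\dom{\mathrm{dom}}
\def\Ad{\mathrm{Ad}}
\def\id{\mathrm{id}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\title{Extensions, Flows and Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

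\begin{abstract}
The number operator on the Hardy space lifts the rotation of the circle to the Toeplitz algebra. We study which other flows can be lifted to an extension by the compacts by means of an operator with discrete spectrum, or equivalently, which flows are geodesic flows of spectral triples.

Consider a flow with generator $\delta$ and a faithful invariant trace $\tau$ on a separable unital nuclear C*-algebra which satisfies the UCT. We prove that these data are the high energy limit of a spectral triple with a superlinear counting function if and only if the flux $\tau(u^*\delta(u))$ vanishes on $K_1$. In that case every essential extension by the compacts carries such a triple, and its Weyl law may be prescribed. As a consequence, a minimal flow on a compact metric space, other than a closed orbit, is the geodesic flow of a spectral triple exactly when it has no cross section.

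The method also shows that, for any separable unital C*-algebra, a $p$-summable spectral triple gives rise to a $(p+1)$-summable one on every semisplit essential extension by the compacts. Rieffel's metric condition can be preserved, and the loss of one dimension is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

The Toeplitz algebra $\ct$ acts on the Hardy space of the circle, it contains the compact operators, and its quotient by them is $C(\bt)$. The Hardy space also carries the positive operator $D=\frac1i\frac{d}{d\theta}$. This operator has compact resolvent, and conjugation by $e^{itD}$ preserves $\ct$ and rotates the symbols. So the extension comes with a spectral triple, and this triple remembers the vector field $d/d\theta$.

Christensen and Ivan \cite{CI} asked how much of this connection between extensions and differentiable structures survives for other C*-algebras. They start from a spectral triple and a projection which commutes with the Dirac operator and satisfies a regularity condition, and they construct spectral triples on the corresponding Toeplitz extension. These triples keep the summability of the given one, and they keep Rieffel's metric condition \cite{Ri}. The construction was carried over to stable ideals by Hawkins and Zacharias \cite{HZ}, and its continuity properties are studied in \cite{BGS}. In these articles the extension has to be adapted to a Dirac operator from the outset, and it is pointed out at the end of \cite{CI} that a general class in K-homology is not covered. Here we begin with an arbitrary extension and construct the operator.

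By an {\em extension} of a separable unital C*-algebra $\ca$ we will always mean a unital essential extension by the compacts. This is a unital C*-algebra $\ct\subseteq B(H)$, with $H$ separable, together with a surjective *-homomorphism $\rho:\ct\to\ca$ whose kernel is the algebra $\ck(H)$ of compact operators. A {\em flow} is a pointwise norm continuous action $\alpha$ of $\br$, and its generator is denoted $\delta$. A {\em trace} on $\ca$ is a tracial state.

\begin{Dfn} \label{quant}
A quantization of $\alpha$ on the extension $\ct\subseteq B(H)$ is a self-adjoint operator $D$ on $H$ such that
\begin{itemize}
\item[(i)] $D$ is bounded below and has compact resolvent;
\item[(ii)] for $T$ in $\ct$ the curve $t\mapsto e^{itD}Te^{-itD}$ is norm continuous, lies in $\ct$, and satisfies $\rho(e^{itD}Te^{-itD})=\alpha_t(\rho(T))$.
\end{itemize}
\end{Dfn}

Condition (ii) is the conclusion of Egorov's theorem. To a spectral triple $(A,H,D)$ Connes \cite{Co3} associates the image in the Calkin algebra of the C*-algebra generated by the operators $e^{it|D|}ae^{-it|D|}$. This is the cosphere algebra, and $|D|$ induces the {\em geodesic flow} on it, see also \cite{HM}. Then $|D|$ is a quantization of this flow. Conversely a quantization, made positive by adding a constant, is the Dirac operator of a spectral triple on $\ct$ with geodesic flow $\alpha$. So the flows which have a quantization are exactly the geodesic flows of spectral triples.

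Systems of this kind are also the subject of Zelditch's C*-algebraic theory of quantum ergodicity \cite{Ze}, where the quantum system is given. For the converse problem the main existence result is due to Boutet de Monvel and Guillemin \cite{BG}, whose Toeplitz structures quantize the Reeb flow of any closed contact manifold. Our aim is to show that neither a contact form nor a manifold is needed. To state the result we need two more notions.

\begin{Dfn} \label{weyl}
A density is a continuous function $w:\br\to\,]0,\infty[$ such that, for $\lambda\to\infty$, we have $w(\lambda)\to\infty$ and $w(\lambda+s)/w(\lambda)\to1$ locally uniformly in $s$. A quantization obeys the Weyl law $(\tau,w)$ if
\begin{equation} \label{WL}
\lim_{\lambda\to\infty}\frac{\Tr\big(Tf(D-\lambda)\big)}{w(\lambda)}=\tau(\rho(T))\int f,\qquad T\in\ct,\ f\in C_c(\br).
\end{equation}
The flux of an $\alpha$-invariant trace $\tau$ is the homomorphism $K_1(\ca)\to\br$ given on unitaries $u$ in $M_n(\dom\,\delta)$ by
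\[ [u]\mapsto\frac1{2\pi i}(\tau\otimes\Tr)(u^*\delta(u)). \]
\end{Dfn}

Under (\ref{WL}) the number $N_D(\lambda)$ of eigenvalues below $\lambda$ is asymptotic to $\int_0^\lambda w$. For instance $N_D(\lambda)\sim c\lambda^p$ comes from a density whenever $c>0$ and $p>1$. For $\ca=C(X)$ the flux is Schwartzman's asymptotic cycle \cite{Sw}.

The main result is Theorem \ref{main}. Suppose that $\ca$ is nuclear and satisfies the universal coefficient theorem (UCT), as every $C(X)$ does, and let $\tau$ be a faithful invariant trace. {\em If the flux of $\tau$ vanishes, then for every extension of $\ca$ and every density $w$ there is a quantization of $\alpha$ on this extension which obeys the Weyl law $(\tau,w)$. If the flux does not vanish, there is no such quantization for any extension or any density.} In particular the class of the extension in K-homology is never an obstruction. The circle has non-zero flux, and it escapes only because its eigenvalues have bounded density.

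For minimal flows on compact metric spaces we can remove all assumptions on the spectrum. By Theorem \ref{minimal} such a flow, if it is not a closed orbit, has a quantization if and only if it has no cross section. Thus the horocycle flow is the geodesic flow of spectral triples of every dimension $p>1$, whereas an irrational flow on a torus is not the geodesic flow of any spectral triple.

Near the end we return to the problem of \cite{CI} in its original form. Theorem \ref{summ} shows that if $\ca$ has a $p$-summable spectral triple, then every semisplit extension has a $(p+1)$-summable one, which satisfies the metric condition if the given triple does. Here $\ca$ is arbitrary, and no relation between the extension and the Dirac operator is assumed. The number $1$ cannot be lowered in general. There is no loss at all when $p>1$ and $\ca$ is nuclear, satisfies the UCT and has a faithful trace.

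The proof of the main theorem goes through the crossed product $\ca\rtimes_\alpha\br$, which describes what is seen in a window of bounded width far out in the spectrum. Connes' trace formula for the Thom isomorphism \cite{Co1} turns the vanishing of the flux into a statement on the K-theory of this algebra. He used it to show that certain crossed products have no projections, and our obstruction is a relative of that observation. We combine his formula with Schafhauser's embedding theorem \cite{Sc} and the stable uniqueness theorem of Dadarlat and Eilers \cite{DE}. This yields models for the windows whose multiplicity can be increased without any visible change, and we patch these models into one quantization. The extension is then changed by cutting and regluing, where we use Berg's technique of gradual interchange \cite{Be}. That limits of Gibbs states give traces or KMS states is well known, see \cite{Co2,GRU}, and our lower bound for the summability is a growth argument in the spirit of \cite{Co2,Vo2}. For spectral triples built from quasidiagonality, with no control of the summability, see \cite{SZ}.

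\section{Quantizations and their flux}

We keep a separable unital C*-algebra $\ca$ with a flow $\alpha$ fixed. The elements with compact Arveson spectrum form a *-algebra $\ca_c$, which is invariant under $\delta$ and is a core for $\delta$. We write $S\equiv T$ when $S-T$ is compact.

For a self-adjoint operator $D$ we let $H[s,t]$ denote the spectral subspace of the interval $[s,t]$. The statement that $[D,T]$ is bounded includes that $T$ preserves $\dom\,D$. An operator has {\em propagation} at most $R$ if it maps each $H[s,t]$ into $H[s-R,t+R]$. The operators of finite propagation are those with compact Arveson spectrum for $\Ad\,e^{itD}$, and they are dense in the C*-algebra of operators with norm continuous orbits. The generator of the flow on this algebra is denoted $\delta_D$. Finite propagation for $D$ implies finite propagation for $|D|$, so the geodesic flow of a spectral triple is always continuous.

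The first lemma allows us to check Definition \ref{quant} on derivatives.

\begin{Lemma} \label{core}
Let $\ct\subseteq B(H)$ be an extension and let $D$ be self-adjoint and bounded below with compact resolvent. Let $\cd$ be the space of those $T$ in $\ct$ for which $[D,T]$ is bounded and belongs to $\ct$, $\rho(T)\in\dom\,\delta$ and $\rho(i[D,T])=\delta(\rho(T))$. If $\rho(\cd)$ is a core for $\delta$, then $D$ is a quantization of $\alpha$.
\end{Lemma}

\begin{proof}
The space $\cd$ contains the matrix units of an eigenbasis for $D$, so it is dense in $\ct$. Hence all elements of $\ct$ have norm continuous orbits, and $\delta_D=i[D,\cdot\,]$ on $\cd$. For a real $\mu\ne0$ the space $(\mu-\delta_D)\cd$ contains the same matrix units and has dense image in $\ca$, so it is dense in $\ct$ too. It follows that $(\mu-\delta_D)^{-1}$ preserves $\ct$ and induces $(\mu-\delta)^{-1}$ on $\ca$. The exponential formula for one parameter groups gives the lemma.
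\end{proof}

For a quantization $D$ we choose an orthonormal eigenbasis $(e_j)$ with eigenvalues $\lambda_1\le\lambda_2\le\cdots$.

\begin{Lemma} \label{lift}
Let $D$ be a quantization and $u$ a unitary in $\dom\,\delta$. There are an integer $r$ and a lift $U\in\ct\cap\dom\,\delta_D$ of $u$ such that $U^*U$ is the projection $Q$ onto the closed span of $\{e_j\,|\,j>r\}$. The operator $b:=U^*[D,U]$ satisfies $\rho(b)=-iu^*\delta(u)$ and
\[ \langle DU\xi,U\xi\rangle=\langle(D+b)\xi,\xi\rangle,\qquad\xi\in QH\cap\dom\,D. \]
\end{Lemma}

\begin{proof}
By applying $(1-\delta_D)^{-1}$ to a lift of $u-\delta(u)$ we get a lift $T$ of $u$ in $\dom\,\delta_D$. Since $T^*T-1$ is compact, $\|Q(T^*T-1)Q\|<1/2$ for $r$ large. Put $U:=TQ\big(1+Q(T^*T-1)Q\big)^{-1/2}$. The domain of $\delta_D$ is stable under holomorphic functional calculus, and the claims follow.
\end{proof}

\begin{Prop} \label{obstr}
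Let $D$ be a quantization with $Z(s):=\Tr\,e^{-sD}$ finite for all $s>0$, and suppose that $s_n\to0$ and $s_nZ(s_n)\to\infty$. Then every w*-limit point of the Gibbs states $T\mapsto\Tr(Te^{-s_nD})/Z(s_n)$ on $\ct$ has the form $\tau\circ\rho$, where $\tau$ is an invariant trace with vanishing flux.
\end{Prop}

\begin{proof}
A limit point is invariant, and it vanishes on the compacts because $Z(s_n)\to\infty$. If $S$ has finite propagation, then $e^{-sD}Se^{sD}\to S$ in norm for $s\to0$, and $\Tr(STe^{-sD})=\Tr(T(e^{-sD}Se^{sD})e^{-sD})$. So the limit is a trace.

With the notation of Lemma \ref{lift}, Jensen's inequality gives
\[ Z(s)\ \ge\ \sum_{j>r}\langle e^{-sD}Ue_j,Ue_j\rangle\ \ge\ \sum_{j>r}e^{-s\lambda_j}\big(1-s\langle be_j,e_j\rangle\big). \]
Hence
\[ \frac1{Z(s)}\sum_{j>r}e^{-s\lambda_j}\langle be_j,e_j\rangle\ \ge\ -\frac1{sZ(s)}\sum_{j\le r}e^{-s\lambda_j}, \]
and in the limit $\tau(-iu^*\delta(u))\ge0$. This number changes sign when $u$ is replaced by $u^*$, so it is zero. For unitaries in $M_n(\ca)$ we use $D\otimes1$ on $H\otimes\bc^n$.
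\end{proof}

We fix, once and for all, a real function $\chi$ in $C_c^\infty(\br)$ such that $\sum_{n\in\bz}\chi(x-n)^2=1$. Note that $\int\chi^2=1$.

\begin{rem} \label{abel}
If $D$ obeys the Weyl law $(\tau,w)$, then $Z(s)$ is finite, $sZ(s)\to\infty$, and the Gibbs states converge to $\tau\circ\rho$ for $s\to0$. Indeed $w$ tends to infinity subexponentially, $\Tr(T\chi(D-n)^2)=(\tau(\rho(T))+o(1))w(n)$, and
\[ \Tr(Te^{-sD})=\sum_ne^{-sn}\,\Tr(T\chi(D-n)^2)+O(sZ(s)). \]
\end{rem}

\section{A family of approximate representations of the crossed product}

Let $\cb:=\ca\rtimes_\alpha\br$, and write the canonical unitary group in its multiplier algebra as $e^{ith}$, so that $i[h,a]=\delta(a)$. The products $af(h)$ with $f$ in $C_c(\br)$ span a dense subspace of $\cb$, and $\cb$ has no unit. The dual action $\beta$ and the dual trace $\hat\tau$ of an invariant trace $\tau$ are given by
\[ \beta_\lambda(af(h))=af(h-\lambda),\qquad\hat\tau(af(h))=\tau(a)\int f. \]
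The trace $\hat\tau$ is densely defined and lower semicontinuous, and it is faithful if $\tau$ is. It is finite on the *-algebra
\[ \cb_c:=\{b\in\cb\,|\,b=g(h)b=bg(h)\text{ for some }g\in C_c(\br)\}, \]
which is spanned by its positive elements.

In this section and the next we assume that $\ca$ is nuclear and satisfies the UCT, that $\tau$ is a faithful invariant trace with vanishing flux, and that $w$ is a density. We write $\ck$ for $\ck(\ell^2)$, and we recall three known results.

\begin{itemize}
\item[(A)] The algebra $\cb$ is KK-equivalent to the suspension of $\ca$ \cite{FS}, so it satisfies the UCT. Under the Thom isomorphism $K_1(\ca)\cong K_0(\cb)$ the pairing with $\hat\tau$ is a constant multiple of the flux \cite{Co1}.

\item[(B)] Let $\cc$ be separable, unital and nuclear with the UCT and a faithful trace. Let $\cf$ be a simple unital AF-algebra with a unique trace and divisible $K_0$-group. Each homomorphism $K_0(\cc)\to K_0(\cf)$ which respects the units and the traces is induced by a unital trace preserving embedding (\cite{Sc}, Theorem D and Section 5).

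\item[(C)] Let $\cf$ be a unital AF-algebra, and let $\gamma$ be a *-homomorphism from the separable nuclear algebra $\cb$ to the multiplier algebra $M(\cf\otimes\ck)$. If $\gamma(b)+z1$ is full in $M(\cf\otimes\ck)$ for all $(b,z)\ne(0,0)$ in $\cb\times\bc$, then $\gamma$ is absorbing \cite{EK,Ga}, since AF-algebras have the corona factorization property. If moreover $\f:\cb\to\cf\otimes\ck$ is a *-homomorphism whose class in $KK(\cb,\cf)$ is zero, then $\f\oplus\gamma$ and $0\oplus\gamma$ are approximately unitarily equivalent via unitaries in $1+M_2(\cf\otimes\ck)$ (\cite{DE}, Theorem 3.8). See also \cite{Sc}, Section 2.
\end{itemize}

\begin{Lemma} \label{AF}
There are a simple unital AF-algebra $\cf$ with trace $\tau_\cf$, an injective *-homomorphism $\f:\cb\to\cf\otimes\ck$ and a unitary $z$ on $\ell^2$ such that
\[ (\tau_\cf\otimes\Tr)\circ\f=\hat\tau,\qquad\f\circ\beta_1=\Ad(1\otimes z)\circ\f, \]
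and the class of $\f$ in $KK(\cb,\cf)$ is zero.
\end{Lemma}

\begin{proof}
The algebra $\cc:=\ca\rtimes_{\alpha_{2\pi}}\bz$ is nuclear and satisfies the UCT. Let $u_0$ be its canonical unitary. We extend $\tau$ to a faithful trace on $\cc$ by $\tau(au_0^j)=0$ for $j\ne0$. Let $\cf$ be the AF-algebra whose $K_0$-group is the rational span of $\tau(K_0(\cc))$ in $\br$, with the usual order and order unit $1$. By (B) we may regard $\cc$ as a unital subalgebra of $\cf$ on which $\tau_\cf=\tau$.

Consider the continuous functions $\xi:\br\to\cf$ with $\xi(t+2\pi)=u_0\xi(t)$. By restriction to $[0,2\pi]$ they form a dense submodule of the Hilbert module $\cf\otimes L^2[0,2\pi]$. The formulas
\[ (a\xi)(t):=\alpha_t(a)\xi(t),\qquad(e^{ish}\xi)(t):=\xi(t+s) \]
define a covariant representation, and we let $\f$ be its integrated form. If $f(x)=\int\check f(s)e^{isx}ds$ belongs to $C_c^\infty(\br)$, then $\f(af(h))$ has the continuous kernel
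\[ (t,r)\mapsto\sum_{j\in\bz}\check f(r-t+2\pi j)\,\alpha_t(a)u_0^j. \]
So it lies in $\cf\otimes\ck$. It is a product of two operators with such kernels, and integration along the diagonal shows that its trace is $2\pi\check f(0)\tau(a)=\tau(a)\int f$. By continuity the two traces agree on each $g(h)\cb g(h)$ with $g$ in $C_c^\infty(\br)$, and then everywhere by lower semicontinuity. In particular $\f$ is injective. For $z$ we take multiplication by $e^{it}$.

By (A) the trace $\hat\tau$ vanishes on $K_0(\cb)$, while $\tau_\cf$ is injective on $K_0(\cf)$. Hence $K_0(\f)=0$. Since $K_0(\cf)$ is divisible and $K_1(\cf)=0$, the UCT shows that the class of $\f$ is zero.
\end{proof}

We write $\f^{(N)}$ for the direct sum of $N$ copies of $\f$. The next lemma is what allows the density of eigenvalues to grow.

\begin{Lemma} \label{grow}
For a finite set $\cS\subseteq\cb$ and $\eps>0$ there are $N$ and a unitary $v$ in $1+M_{N+1}(\cf\otimes\ck)$ such that
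\[ \|v\f^{(N+1)}(b)v^*-0\oplus\f^{(N)}(b)\|<\eps,\qquad b\in\cS. \]
\end{Lemma}

\begin{proof}
The ideal generated by a non-zero multiplier of the simple algebra $\cf\otimes\ck$ contains $1\otimes e_{11}$, and the infinite repeat of this projection is equivalent to $1$. So the infinite repeat of any non-zero multiplier is full. Hence (C) applies with $\gamma=\f^{(\infty)}$. A unitary given by (C) can be approximated by one which differs from $1$ only on the first $N+1$ summands, and we restrict to these.
\end{proof}

We say that a bounded sequence $(x_n)$ of operators is {\em tight} if for each $\eps>0$ there is an $r$ such that, for large $n$, the operator $x_n$ is within $\eps w(n)$ in trace norm of an operator of rank at most $rw(n)$. The tight sequences form a vector space. By splitting off the $rw(n)$ largest singular values we see that a tight sequence has $\|x_n\|_1=O(w(n))$, and that
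\begin{equation} \label{tight}
(x_n)\text{ tight and }\|x_n\|\to0\quad\Longrightarrow\quad\|x_n\|_1=o(w(n)).
\end{equation}

\begin{Prop} \label{psi}
There are completely positive contractions $\psi_n:\cb\to\ck$, $n\ge0$, such that for $n\to\infty$
\begin{itemize}
\item[(i)] $\|\psi_n(bc)-\psi_n(b)\psi_n(c)\|\to0$ for $b,c$ in $\cb$;
\item[(ii)] $\|\psi_{n+1}(b)-\psi_n(\beta_1(b))\|\to0$ for $b$ in $\cb$;
\item[(iii)] $(\psi_n(b))$ is tight and $\Tr\,\psi_n(b)/w(n)\to\hat\tau(b)$ for $b$ in $\cb_c$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\cf_k$ be an increasing sequence of finite dimensional unital subalgebras with dense union in $\cf$. Let $\be_k$ be the trace preserving conditional expectation onto $\cf_k$, and put $\f_k:=(\be_k\otimes\id)\circ\f$. Then $\f_k\to\f$ pointwise.

Choose $k(n)\to\infty$ so slowly that $w(n)\tau_\cf(e)\to\infty$ uniformly over the minimal projections $e$ of $\cf_{k(n)}$. Let $\theta_n$ be the representation of $\cf_{k(n)}$ in which each such $e$ has rank $\lfloor w(n)\tau_\cf(e)\rfloor$. On positive elements we have
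\begin{equation} \label{trace}
(1-o(1))\,w(n)\tau_\cf\ \le\ \Tr\circ\theta_n\circ\be_{k(n)}\ \le\ w(n)\tau_\cf.
\end{equation}
Define $\psi_n:=\big((\theta_n\otimes\id)\circ\f_{k(n)}\big)\oplus0$, with a zero summand of infinite dimension. Then (i) is clear, and the limit in (iii) follows from (\ref{trace}).

To prove tightness let $b\in\cb_c$ be positive, and let $p_r$ be the tensor product of $1$ with the projection onto the first $r$ basis vectors of $\ell^2$. The rank of $p_r\psi_n(b)$ is at most $rw(n)$. By the Cauchy--Schwarz inequality and (\ref{trace}),
\[ \|(1-p_r)\psi_n(b)\|_1\le w(n)\,\hat\tau(b)^{1/2}\,\big((\tau_\cf\otimes\Tr)((1-p_r)\f(b))\big)^{1/2}, \]
and the last factor tends to zero for $r\to\infty$.

We now compare $\psi_n$ and $\psi_{n+1}$. Given $\cS$ and $\eps$, take $N$ and $v$ from Lemma \ref{grow}. For a large fixed $k$ we may assume that $v$ has coefficients in $\cf_k$ and that $\|\f_k(b)-\f(b)\|<\eps$ on $\cS$. Let $\kappa_i$ be the irreducible representations of $\cf_k$, let $e_i$ be corresponding minimal projections, and put $\f_{k,i}:=(\kappa_i\otimes\id)\circ\f_k$. On $\cS$ the map $\f_{k,i}^{(N+1)}$ is within $3\eps$ of a unitary conjugate of $0\oplus\f_{k,i}^{(N)}$.

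For large $n$ the map $\psi_n$ is within $\eps$ on $\cS$ of a direct sum of $0$ and $m_i(n)$ copies of each $\f_{k,i}$, where $m_i(n)\sim w(n)\tau_\cf(e_i)$ by (\ref{trace}). Since $w$ is a density, eventually
\[ N\,|m_i(n+1)-m_i(n)|\le\min\{m_i(n),m_i(n+1)\}. \]
So we can pass from the larger multiplicity to the smaller one by applying the equivalence above to disjoint groups of $N+1$ copies. The groups act on orthogonal subspaces, and the errors do not add up. Hence $\psi_{n+1}$ is within $5\eps$ on $\cS$ of a unitary conjugate of $\psi_n$.

By Lemma \ref{AF} the map $\psi_n\circ\beta_1$ is unitarily equivalent to $\psi_n$. A diagonal argument now gives unitaries $v_n$ such that $\|v_n\psi_{n+1}(b)v_n^*-\psi_n(\beta_1(b))\|\to0$ for all $b$. We obtain (ii) when we replace $\psi_n$ by $\Ad(v_0\cdots v_{n-1})\circ\psi_n$.
\end{proof}

\section{The quantization associated to this family}

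We think of $\psi_n(af(h))$ as the operator $Tf(D-n)$, where $T$ is a lift of $a$. Property (ii) then says that neighbouring windows agree where they overlap, and we will patch them by means of the partition of unity $\chi_n:=\chi(h-n)$.

Let $\cam$ be the *-algebra of matrices $x=(x_{mn})_{m,n\in\bz}$ over $\cb$ which have finitely many non-zero diagonals and satisfy $x_{m+1,n+1}=\beta_1(x_{mn})$. This is the algebraic crossed product of $\cb$ by $\beta_1$ in its regular representation. Since $\bz$ is amenable, any *-homomorphism from $\cam$ into a C*-algebra is contractive for the operator norm of the matrices. The formula
\[ j(a)_{mn}:=\chi_ma\chi_n \]
defines a contractive *-homomorphism $j:\ca_c\to\cam$, because the column $(\chi_m)$ is an isometry.

On $\ch:=\bigoplus_{n\ge0}\ell^2$ we define, for $x$ in $\cam$, the operator $\Psi(x)$ with entries $\Psi(x)_{mn}:=\psi_m(x_{0,n-m})$. By Proposition \ref{psi} (ii), for fixed $i$ and $l$,
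\begin{equation} \label{local}
\|\Psi(x)_{m+i,m+l}-\psi_m(x_{il})\|\to0\quad\text{for }m\to\infty.
\end{equation}
A band matrix whose entries are compact and tend to zero is compact. So (\ref{local}) and Proposition \ref{psi} (i) show that $\Psi$ is a *-homomorphism modulo the compacts.

\begin{Prop} \label{one}
There is an extension of $\ca$ with a quantization of $\alpha$ which obeys the Weyl law $(\tau,w)$.
\end{Prop}

\begin{proof}
We first construct the operator. Choose a real $y$ in $C_c(\br)$ with $y(s)=s$ on the support of $\chi$, and let $Y\in\cam$ be the diagonal matrix with entries $y(h-n)$. Then
\begin{equation} \label{hY}
(n+y(h-n))\chi_n=h\chi_n.
\end{equation}
Let $\mathbf n$ be multiplication by $n$ on the $n$th summand of $\ch$, and put $\tilde D:=\mathbf n+\Psi(Y)$. The commutator $[\mathbf n,\Psi(x)]$ is the image under $\Psi$ of the matrix $((m-n)x_{mn})$. So (\ref{hY}) gives
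\begin{equation} \label{egorov}
i[\tilde D,\Psi(j(a))]\equiv\Psi(j(\delta(a))),\qquad a\in\ca_c.
\end{equation}
The real part $q$ of $\Psi(j(1))$ is a projection modulo the compacts, and $[\tilde D,q]$ is compact. A Riesz projection $P$ of $q$ therefore satisfies $P\equiv q$ and has compact commutator with $\tilde D$. The operator
\[ \hat D:=P\tilde DP+(1-P)\tilde D(1-P) \]
is a compact perturbation of $\tilde D$, and it commutes with $P$. Let $D$ be its restriction to $H:=P\ch$. Then $D$ is bounded below. It has compact resolvent because $\hat D-\mathbf n$ is bounded and $q(\mathbf n+1)^{-1}$ is compact.

For $a$ in $\ca_c$ put $T_a:=P\Psi(j(a))P$. This defines a contractive unital *-homomorphism into the Calkin algebra of $H$, which extends to $\ca$. Let $\ct\subseteq B(H)$ be the preimage of its range.

We next identify the windows of $D$, and we write $\approx$ when a difference tends to zero in norm for $m\to\infty$. For $b$ in $\cb_c$ and $m$ large, let $\Lambda_m(b)$ be the operator on $\ch$ whose entry at $(m+i,m+l)$ is $\psi_m(\chi_ib\chi_l)$. Only finitely many pairs $(i,l)$ occur, and $\|\Lambda_m(b)\|\le\|b\|$. For a compact $K$ we have $K\Lambda_m(b)\approx0$. Hence (\ref{local}) and (\ref{hY}) give
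\[ \Psi(j(a))\Lambda_m(b)\approx\Lambda_m(ab),\qquad(\hat D-m)\Lambda_m(b)\approx\Lambda_m(hb). \]
We apply the second relation to $(h\pm i)^{-1}b$ and use the Stone--Weierstrass theorem to get
\begin{equation} \label{calc}
f(\hat D-m)\Lambda_m(b)\approx\Lambda_m(f(h)b),\qquad f\in C_0(\br).
\end{equation}
Let $f\in C_c(\br)$, and let $p_{m,R}$ be the spectral projection of $\mathbf n$ for $[m-R,m+R]$. The operators $(\mathbf n-m)f(\hat D-m)$ are uniformly bounded, so $\|(1-p_{m,R})f(\hat D-m)\|=O(1/R)$. If $g\in C_c(\br)$ equals $1$ on a sufficiently large interval, then $Pp_{m,R}\approx\Lambda_m(g(h))p_{m,R}$ by (\ref{local}). Up to an error $O(1/R)$ we thus have
\[ Pf(\hat D-m)\approx\Lambda_m(g(h))f(\hat D-m)\approx\Lambda_m(f(h)), \]
where the adjoint of (\ref{calc}) was used. Since $R$ is arbitrary, we conclude that
\begin{equation} \label{window}
T_af(D-m)P\approx\Lambda_m(af(h)),\qquad a\in\ca_c.
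\end{equation}

We can now compute the traces. By Proposition \ref{psi} (iii) each sequence $(\Lambda_m(b))$ is tight, and
\[ \frac{\Tr\,\Lambda_m(b)}{w(m)}\to\sum_i\hat\tau(\chi_ib\chi_i)=\hat\tau(b). \]
Take $g\ge0$ equal to $1$ on the support of $f$. For large $m$, (\ref{window}) shows that $\langle\Lambda_m(g(h))\xi,\xi\rangle\ge1/2$ for every unit vector $\xi$ in the range of $f(D-m)$. So $f(D-m)$ has rank $O(w(m))$, and both sides of (\ref{window}) are tight. By (\ref{tight}),
\[ \Tr(T_af(D-m))/w(m)\to\tau(a)\int f. \]
The rank bound shows that compact operators contribute $o(w(m))$, and that the limit extends by continuity to any operator which represents an element $a$ of $\ca$. It also allows real $\lambda$ in place of $m$, since the translates of $f$ by $[0,1]$ form a compact set.

If $a$ is represented by a compact operator, we get $\tau(a^*a)=0$, so $a=0$. Hence $\ct$ is an extension of $\ca$. By (\ref{egorov}) and Lemma \ref{core} the operator $D$ is a quantization on it.
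\end{proof}

\section{On changing the extension} \label{surgery}

We have no control of the extension which was just obtained. In this section we show how an arbitrary invertible class can be added to it. The new summand is cut into finite dimensional pieces, and these are placed at very different heights in the spectrum. Two adjacent pieces are then joined by a long chain of copies of a neighbourhood of the cut, and the copies are found inside the quantization we already have.

\bigskip
{\large\bf Cutting and regluing}
\bigskip

This part does not involve the flow. Let $\pi$ be a unital representation of $\ca$ on a separable space $H_0$, and let $P$ be a projection of infinite rank which commutes with $\pi(\ca)$ modulo the compacts. Put $H_1:=PH_0$ and $\sigma(a):=P\pi(a)|H_1$. We fix an orthonormal basis for $H_1$ and a sequence $\Sigma=(a_l)$ of self-adjoint elements with dense span in $\ca$.

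Choose projections $0=Q_0<Q_1<\cdots$ onto initial segments of the basis such that $\|(1-Q_{i+1})\sigma(a_l)Q_i\|\le2^{-i}$ for $l\le i$. The projections $E_i:=Q_i-Q_{i-1}$ are called {\em blocks}. For $a$ in $\Sigma$ the tridiagonal part
\[ X_a:=\sum_{|i-i'|\le1}E_i\sigma(a)E_{i'} \]
satisfies $X_a\equiv\sigma(a)$. Next choose integers $i_k$ with $i_0=0$ and $i_k>i_{k-1}+k+1$, and put
\[ F_k:=Q_{i_k}-Q_{i_{k-1}},\qquad L_k:=\bigoplus_{i=i_k-k}^{i_k+1}E_iH_1,\qquad L_k^\circ:=\bigoplus_{i=i_k-k+1}^{i_k}E_iH_1. \]
The $F_k$ are the pieces, and $L_k$ is a neighbourhood of the $k$th cut. We have $X_aL_k^\circ\subseteq L_k$. Since $\pi(a)|H_1-X_a$ is compact, we can take the $i_k$ so large that
\begin{equation} \label{far}
\|(\pi(a_l)-X_{a_l})|L_k\|\le2^{-k},\qquad l\le k.
\end{equation}
The part of $X_a$ which crosses the $k$th cut is $x_k(a):=E_{i_k+1}X_aE_{i_k}$. The operator $X_a^\circ:=X_a-\sum_k(x_k(a)+x_k(a)^*)$ commutes with all the $F_k$.

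Let $J_k$ be positive integers. We view $L_k\otimes\bc^{J_k+1}$ as a sum of copies of $L_k$ numbered $0,\dots,J_k$. On $\bc^{J_k+1}$ we let $C_k$ be the cyclic shift $j\mapsto j+1$, and $I_k$ the projection onto the coordinates $1,\dots,J_k$.

\begin{Lemma} \label{glue}
Let $T_a$, $a\in\Sigma$, be bounded self-adjoint operators on a space $H$. Let $V_k:L_k\otimes\bc^{J_k+1}\to H_1\oplus H$ be isometries with pairwise orthogonal ranges, such that $V_k$ is the inclusion into $H_1$ on copy $0$. Suppose that for each $a$ in $\Sigma$
\begin{equation} \label{inter}
\sum_k\big\|\big((X_a\oplus T_a)V_k-V_k(X_a\otimes1)\big)\,|\,L_k^\circ\otimes\bc^{J_k+1}\big\|<\infty.
\end{equation}
Put $Y_k(a):=V_k\big(x_k(a)\otimes(C_k-I_k)\big)V_k^*$ and
\[ S_a:=X_a^\circ\oplus T_a+\sum_k\big(Y_k(a)+Y_k(a)^*\big). \]
Then there is a unitary $U$ with $U(\sigma(a)\oplus T_a)U^*\equiv S_a$ for all $a$ in $\Sigma$.
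\end{Lemma}

\begin{proof}
Write $C_k=e^{i\Theta_k}$ with $\Theta_k$ self-adjoint and $\|\Theta_k\|\le\pi$. Define
\[ \eta_k:=\sum_{r=1}^k\frac rkE_{i_k-k+r},\qquad u_k:=\exp(-i\eta_k\otimes\Theta_k). \]
The operator $\eta_k$ rises slowly from $0$ to $1$ and falls back to $0$ across the cut. Conjugation by $u_k$ fixes the diagonal entries of $X_a\otimes1$. It multiplies the entry $x_k(a)\otimes1$ by $C_k$, and any other entry below the diagonal by $1$ or $e^{-i\Theta_k/k}$. Hence
\[ u_k(X_a\otimes1)u_k^*-X_a\otimes1=x_k(a)\otimes(C_k-1)+x_k(a)^*\otimes(C_k^*-1)+O(1/k), \]
and all the terms are supported on $L_k\otimes\bc^{J_k+1}$.

The operator $U:=1+\sum_kV_k(u_k-1)V_k^*$ is unitary. Since $u_k-1$ is supported on $L_k^\circ\otimes\bc^{J_k+1}$, the relation (\ref{inter}) and its adjoint give
\[ [U,X_a\oplus T_a]\equiv\sum_kV_k[u_k,X_a\otimes1]V_k^*, \]
the error being a norm convergent sum of operators of finite rank. We multiply on the right by $U^*$ and use $V_k^*U^*=u_k^*V_k^*$. The terms $O(1/k)$ act on orthogonal finite dimensional subspaces, so their sum is compact. Finally, the contribution of $1-I_k$ removes the entries $x_k(a)$ and $x_k(a)^*$ from $X_a$.
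\end{proof}

The isometries will come from the Glimm--Voiculescu lemma (\cite{Vo1}, \cite{Da} Section II.5), which we use in the following form.

\begin{itemize}
\item[(D)] Let $\Pi$ and $\pi$ be unital representations of a separable unital C*-algebra, such that $\Pi(c)$ is compact only for $c=0$. Let $\iota$ be an isometry from a finite dimensional space $L$ into the space of $\pi$. Then there are isometries $v$ from $L$ into the space of $\Pi$, with range orthogonal to any given finite dimensional subspace, such that $v^*\Pi(c)v$ is arbitrarily close to $\iota^*\pi(c)\iota$ for $c$ in any given finite set.
\end{itemize}

Approximate compressions give approximate intertwiners. Indeed, for an isometry $v$ and a self-adjoint $T$ we have
\begin{equation} \label{square}
(Tv-vX)^*(Tv-vX)=v^*T^2v-v^*TvX-X^*v^*Tv+X^*X.
\end{equation}
So the norm of $Tv-vX$ on a subspace depends only on $X$, $v^*Tv$ and $v^*T^2v$, and it does so continuously.

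\bigskip
{\large\bf Finding room in a quantization}
\bigskip

Let $D$ be a quantization on $\ct\subseteq B(H)$, let $t_n\to\infty$, and let $\omega$ be a free ultrafilter on $\bn$. In the ultrapower of $H$ consider the closure of the union, over all $R$, of the ultraproducts of the spaces $H[t_n-R,t_n+R]$. This subspace is invariant under operators of finite propagation, hence under $\ct$, and the compacts act on it as zero. The sequences $(e^{is(D-t_n)})_n$ define a strongly continuous unitary group on it. We obtain a covariant representation of $(\ca,\alpha)$. Its integrated form $\Pi$ will be called a {\em limit representation}, and it is given by
\[ \Pi\big(\rho(T)f(h)\big)=\big(Tf(D-t_n)\big)_n. \]

\begin{Lemma} \label{room}
Suppose that $D$ obeys the Weyl law $(\tau,w)$ with $\tau$ faithful. Let $(\pi,e^{itG})$ be a covariant representation, and let $\iota$ be the inclusion of a finite dimensional subspace $L$ of $\dom\,G$. For a finite set $\cS\subseteq\ct$ and $\eps>0$ there is an $R$ with the following property.

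For each $d$, for all sufficiently large $t$, and for every subspace $\cz\subseteq H$ of dimension at most $d$, there is an isometry $v:L\to H[t-R,t+R]$ with range orthogonal to $\cz$ such that
\begin{gather*}
\|v^*Tv-\iota^*\pi(\rho(T))\iota\|<\eps\quad(T\in\cS),\\
\|v^*(D-t)v-\iota^*G\iota\|<\eps,\qquad\|v^*(D-t)^2v-(G\iota)^*G\iota\|<\eps.
\end{gather*}
\end{Lemma}

\begin{proof}
We first show that in a limit representation $\Pi(b)$ is compact only for $b=0$. Let $g\in C_c(\br)$ be real with support in $[-R,R]$. The operator $\Pi(g(h)bg(h))$ is represented by operators $b_n$ on the spaces $H[t_n-R,t_n+R]$, which have dimension $O(w(t_n))$. So $b\mapsto\lim_\omega\Tr(b_n)/w(t_n)$ is a well defined bounded functional. By (\ref{WL}) it equals $\hat\tau(g(h)bg(h))$ on a dense subspace, and hence everywhere. If $\Pi(b)$ is compact, then along $\omega$ the $b_n$ can be approximated in norm by operators of bounded rank. The limit is then zero, since $w(t_n)\to\infty$. Thus $\hat\tau$ vanishes on the positive part of the ideal $\{b\,|\,\Pi(b)\text{ is compact}\}$, and this ideal is zero. As $\cb$ has no unit, (D) applies to its unitization.

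After a perturbation which is small in the graph norm of $G$, we may assume that $\iota$ is an isometry into the spectral subspace of $G$ for some interval $[-R+1,R-1]$. Suppose that the statement fails for this $R$. Then it fails for some $d$, a sequence $t_n\to\infty$ and subspaces $\cz_n$, which we may replace by their projections to $H[t_n-R,t_n+R]$. Their ultraproduct has dimension at most $d$.

Let $g$ be as above and equal to $1$ on $[-R+1,R-1]$. We apply (D) to the limit representation, to this ultraproduct, and to the elements
\[ g(h)\rho(T)g(h)\ \ (T\in\cS),\qquad g(h)^2,\qquad hg(h)^2,\qquad h^2g(h)^2. \]
Let $v'$ be the resulting isometry. Since $g(G)\iota=\iota$, the map $\Pi(g(h))v'$ is as close to $v'$ as we wish. It is represented by maps $v_n:L\to H[t_n-R,t_n+R]$. Along $\omega$ these are almost isometric, almost orthogonal to $\cz_n$, and satisfy the three estimates with any prescribed accuracy. We project $v_n$ onto the complement of $\cz_n$ and take the isometric part of the polar decomposition. This is a small change, and $D-t_n$ is bounded by $R$ on $H[t_n-R,t_n+R]$, so we have a contradiction.
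\end{proof}

\begin{Prop} \label{add}
Let $D$ be a quantization on $\ct\subseteq B(H)$ which obeys the Weyl law $(\tau,w)$ with $\tau$ faithful. Let $(\pi,e^{itG})$ be a covariant representation on $H_0$, and let $P$ and $\sigma$ be as above, with $[G,P]$ compact. Then the direct sum of $\sigma$ and the extension $\ct$ has a quantization which obeys the same Weyl law.
\end{Prop}

\begin{proof}
We take $\Sigma\subseteq\ca_c$ such that $\delta(\Sigma)\subseteq\Sigma$ and $\Sigma$ spans a core for $\delta$. By convolving a lift with a suitable Schwartz function we find, for $a$ in $\Sigma$, a self-adjoint lift $T_a\in\ct$ of finite propagation. Then $i[D,T_a]\equiv T_{\delta(a)}$.

By the Weyl--von Neumann theorem $PG|H_1$ is a compact perturbation of a self-adjoint operator $G_1$ which is diagonal in an orthonormal basis. We use this basis to define the blocks. Passing to the tridiagonal part commutes with $[G_1,\cdot\,]$ and preserves boundedness and compactness, so
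\begin{equation} \label{G1}
i[G_1,X_a]\equiv X_{\delta(a)},\qquad i[G_1,X^\circ_a]\equiv X^\circ_{\delta(a)}.
\end{equation}
The operator $G|H_1-G_1$ is compact. In addition to (\ref{far}) we may therefore demand that $\|(G-G_1)|L_k\|\le2^{-k}$.

By Lemma \ref{room} and (\ref{square}) there are numbers $R_k$ such that, for large $t$, we can find isometries $v:L_k\to H[t-R_k,t+R_k]$ with
\begin{equation} \label{copy}
\begin{aligned}
&\|(T_{a_l}v-vX_{a_l})|L_k^\circ\|\le2^{1-k}\quad(l\le k),\\
&\|(D-t)v-vG_1\|\le2^{1-k}.
\end{aligned}
\end{equation}
They can be taken orthogonal to any subspace whose dimension is bounded in advance. We let $R_k$ be increasing, and larger than $\|G_1F_k\|$ and the propagation of $T_{a_l}$ and $T_{a_l}^2$ for $l\le k$.

Let $t_k$ be a rapidly increasing sequence of integers, and put $J_k:=k(t_{k+1}-t_k)-1$. In order of increasing $t$ we choose isometries $v_{k,j}$ which satisfy (\ref{copy}) for
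\[ t=t_k+j/k,\qquad1\le j\le J_k. \]
We require the range of $v_{k,j}$ to be orthogonal to the ranges of all earlier isometries. We also require it to be orthogonal to the images of the ranges of $v_{k,1},\dots,v_{k,j-1}$ under $D$, $D^2$, $T_{a_l}$ and $T_{a_l}^2$ for $l\le k$. This is automatic for isometries placed below $t-3R_k$, and there are at most $3kR_k$ other ones. So the dimension of the subspace to be avoided has a bound which depends on $k$ but not on the sequence $(t_k)$. Hence the choices are possible if each $t_k$ is large enough.

Let $V_k$ be the inclusion on copy $0$ and $v_{k,j}$ on copy $j$. For fixed $k$, each of the errors in (\ref{copy}) has pairwise orthogonal ranges as $j$ varies. So the $k$th term in (\ref{inter}) is at most $2^{1-k}$ for $a=a_l$ and $l\le k$. By Lemma \ref{glue} the operators $S_a$ and the compacts generate an extension which is unitarily equivalent to the direct sum in the statement. On $H_1\oplus H$ we define
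\[ D':=\Big(G_1+\sum_kt_kF_k\Big)\oplus D. \]
We let $t_k-R_k$ increase to infinity. Then $D'$ is bounded below and has compact resolvent.

To compute commutators, let $\Delta_k$ act as $G_1+t_k+j/k$ on copy $j$ of $L_k$, except that it acts as $G_1+t_{k+1}$ on the last block of copy $0$. By (\ref{copy}) and the orthogonality, $\|D'V_k-V_k\Delta_k\|\le2^{1-k}$. The operator $x_k(a)\otimes C_k$ raises the scalar part of $\Delta_k$ by exactly $1/k$, also when it goes from copy $J_k$ to copy $0$. The operator $x_k(a)\otimes I_k$ does not change it. Hence
\[ [\Delta_k,x_k(a)\otimes(C_k-I_k)]=[G_1,x_k(a)]\otimes(C_k-I_k)+\tfrac1k\,x_k(a)\otimes C_k. \]
By (\ref{G1}), $\|i[G_1,x_k(a)]-x_k(\delta(a))\|\to0$. So $i[D',Y_k(a)]-Y_k(\delta(a))$ is the sum of a finite rank operator of norm $O(2^{-k})$ and an operator of norm $o(1)$ supported on the range of $V_k$. We sum over $k$, and we use (\ref{G1}) and the fact that $X_a^\circ$ commutes with the $F_k$. It follows that $[D',S_a]$ is bounded and that
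\[ i[D',S_a]\equiv S_{\delta(a)}. \]
By Lemma \ref{core}, $D'$ is a quantization.

It remains to check the Weyl law, and we may assume that $f$ has support in $[0,1]$. The operator $S_a-0\oplus T_a$ is supported on the closed span of $H_1$ and the ranges of the $V_k$. Let $P'$ be the projection onto this space. For $t_k-R_k-1\le\lambda<t_{k+1}-R_{k+1}-1$ the rank of $P'f(D'-\lambda)$ is at most
\[ c_k:=\mathrm{rank}\,Q_{i_k}+\big(k(2R_k+1)+1\big)\max_{l\le k}\dim L_l. \]
This number does not depend on the sequence $(t_k)$, so we may demand that $w(\lambda)\ge kc_k$ for $\lambda\ge t_k-R_k-1$. Then
\[ \Tr(S_af(D'-\lambda))=\Tr(T_af(D-\lambda))+o(w(\lambda)), \]
and likewise with the identity operators in place of $S_a$ and $T_a$. Compact operators contribute $o(w(\lambda))$, and (\ref{WL}) follows by continuity.
\end{proof}

We can now prove the main result.

\begin{Thm} \label{main}
Let $\ca$ be a separable unital nuclear C*-algebra which satisfies the UCT, let $\alpha$ be a flow on $\ca$, and let $\tau$ be a faithful invariant trace. The following statements are equivalent.
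\begin{itemize}
\item[(i)] The flux of $\tau$ vanishes.
\item[(ii)] There are a quantization $D$ of $\alpha$, with $\Tr\,e^{-sD}$ finite for $s>0$, and a sequence $s_n\to0$ such that $s_n\Tr\,e^{-s_nD}\to\infty$ and the corresponding Gibbs states converge to $\tau\circ\rho$.
\item[(iii)] For every extension $\ct\subseteq B(H)$ of $\ca$ and every density $w$ there is a quantization of $\alpha$ on $\ct$ which obeys the Weyl law $(\tau,w)$.
\end{itemize}
\end{Thm}

\begin{proof}
By Remark \ref{abel}, (iii) implies (ii), and by Proposition \ref{obstr}, (ii) implies (i).

Assume (i), and let $\ct_0$ be the extension from Proposition \ref{one}. Since $\ca$ is nuclear, $\mathrm{Ext}(\ca)=KK^1(\ca,\bc)$ is a group. By Kasparov's theorem on restriction to a maximal compact subgroup (\cite{Ka}, Section 5), the forgetful map $KK^1_{\br}(\ca,\bc)\to KK^1(\ca,\bc)$ is surjective. So the class $[\ct]-[\ct_0]$ is represented by a unital covariant representation $(\pi,e^{itG})$ and a self-adjoint operator $\Phi$ with
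\[ \Phi^2\equiv1,\qquad[\Phi,\pi(a)]\equiv0,\qquad e^{itG}\Phi e^{-itG}\equiv\Phi. \]
After averaging $\Phi$ along the flow against a smooth bump function we may assume that $[G,\Phi]$ is compact. A Riesz projection $P\equiv(1+\Phi)/2$ then has compact commutators with $G$ and $\pi(\ca)$. By adding a covariant representation on which $P=1$ we may assume that $P$ has infinite rank. Proposition \ref{add} now gives a quantization with the Weyl law $(\tau,w)$ on an extension in the class of $\ct$.

By Voiculescu's theorem, two unital essential extensions in the same class are conjugate modulo the compacts by an operator which is unitary modulo the compacts (\cite{Bl}, Sections 15.12 and 15.14). We may add finitely many eigenvectors to a quantization, or remove finitely many, without changing the flow or the Weyl law. In this way we make the index of the conjugating operator zero. It is then a compact perturbation of a unitary, which carries the quantization over to $\ct$.
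\end{proof}

\section{Applications to minimal flows and some examples}

If $\ca$ has no non-trivial invariant closed ideals, then all invariant traces are faithful, and we get a criterion which involves the flow alone.

\begin{Cor}
Let $\ca$ be as in Theorem \ref{main}, and suppose that it has no non-trivial $\alpha$-invariant closed ideals. Then $\alpha$ is the geodesic flow of a finitely summable spectral triple with $\limsup N_{|D|}(\lambda)/\lambda=\infty$ if and only if it has an invariant trace with vanishing flux.
\end{Cor}

\begin{proof}
We have $\Tr\,e^{-s|D|}\ge e^{-1}N_{|D|}(1/s)$, so Proposition \ref{obstr} shows that the condition is necessary. It is sufficient by Theorem \ref{main}.
\end{proof}

In the commutative case no assumption on the eigenvalues is needed. Following \cite{Sw}, we say that a flow on a compact space $X$ has a {\em cross section} if there is a function $u:X\to\bt$ in $\dom\,\delta$ with $-iu^*\delta(u)>0$ everywhere.

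\begin{Thm} \label{minimal}
Consider a minimal flow on a compact metric space $X$ which is not a fixed point or a periodic orbit. The following statements are equivalent.
\begin{itemize}
\item[(i)] The flow has a quantization.
\item[(ii)] The flow has no cross section.
\item[(iii)] Some invariant probability measure has vanishing flux.
\item[(iv)] For each $p>1$, every extension of $C(X)$ carries a quantization with $N_D(\lambda)\sim\lambda^p$.
\end{itemize}
\end{Thm}

\begin{proof}
Theorem \ref{main} shows that (iii) implies (iv), and (iv) implies (i).

That (ii) implies (iii) is essentially Schwartzman's criterion \cite{Sw}, and we recall the argument. The flux of a unitary matrix is that of its determinant. If (iii) fails, then by compactness there are unitaries $u_1,\dots,u_m$ in $\dom\,\delta$ such that no invariant measure has flux zero on all of them. The vectors of their fluxes form a compact convex subset of $\br^m$ which misses $0$, so some integer vector $(n_i)$ pairs positively with all of it. Put $u:=\prod u_i^{n_i}$. Then $f:=-iu^*\delta(u)$ has positive integral for every invariant probability measure. So the average $f_R:=R^{-1}\int_0^R\alpha_t(f)\,dt$ is strictly positive for large $R$. We have $f_R-f=\delta(g)$ for a real function $g$, and $ue^{ig}$ gives a cross section.

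Finally suppose that $D$ is a quantization and that $-iu^*\delta(u)\ge2c>0$. We apply Lemma \ref{lift} to $u^*$, so that $\rho(b)\le-2c$. After increasing $r$ we have $\langle b\xi,\xi\rangle\le-c\|\xi\|^2$ on the span of $\{e_j\,|\,j>r\}$. The min-max principle, applied to the span of $Ue_{r+1},\dots,Ue_j$, gives
\[ \lambda_{j-r}\le\lambda_j-c. \]
Hence the number of eigenvalues in an interval of given length is bounded. The limit representation $\Pi$ for the sequence $t_n=\lambda_n$ is non-zero, and $\Pi(g(h))$ has finite rank for all $g$ in $C_c(\br)$. The flow is free and minimal, so $\cb$ is simple \cite{GR} and $\Pi$ is faithful. This is impossible, because the spectrum of $g(h)$ in $\cb$ is the whole range of $g$. So (i) implies (ii).
\end{proof}

\begin{exmp}
A vector field $\xi$ which preserves a volume form $\Omega$ on a closed manifold has vanishing flux exactly when the contraction $\iota_\xi\Omega$ is exact. Theorem \ref{main} applies to all such fields. They include the Reeb fields in dimension at least $3$, and they also occur in even dimensions.
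\end{exmp}

\begin{exmp}
The horocycle flow of a closed hyperbolic surface preserves the Liouville measure. The time one map of the classical geodesic flow preserves this measure, is homotopic to the identity, and conjugates the horocycle flow to a proper rescaling of itself. So the flux vanishes, and the horocycle flow has quantizations on all extensions.

A minimal linear flow on $\bt^d$, $d\ge2$, has a cross section, so it has no quantization. This does not conflict with the quantized Kronecker flows of \cite{KL}, for which the kernel of the symbol map is not the algebra of compact operators.
\end{exmp}

\begin{exmp}
If $K_1(\ca)$ is a torsion group, the flux always vanishes. So Theorem \ref{main} (iii) holds for every flow on a UHF-algebra, and in particular for the time evolution of a quantum spin system.
\end{exmp}

\section{Finitely summable spectral triples associated to an extension}

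In this section $\ca$ is any separable unital C*-algebra. As in \cite{CI}, a spectral triple $(A,H,D)$ consists of a faithful unital representation on $H$, a self-adjoint $D$ with compact resolvent, and a dense unital *-subalgebra $A$ whose elements have bounded commutators with $D$. It is {\em $p$-summable} if $\Tr(1+D^2)^{-p/2}<\infty$. It is {\em metric} if $a\mapsto\|[D,a]\|$ is a Lip-norm. By \cite{Ri} this means that, for one and hence every state $\mu$, the set
\[ \cl:=\{a=a^*\in A\,|\,\|[D,a]\|\le1,\ \mu(a)=0\} \]
is totally bounded.

We will use a standard way of adding triples. If each $D_i$ is $p$-summable and $M_i\to\infty$ fast enough, then
\begin{equation} \label{sum}
\bigoplus_i\begin{pmatrix}D_i&M_i\\M_i&-D_i\end{pmatrix}
\end{equation}
is $p$-summable, and its commutator seminorm is the supremum of those of the $D_i$.

\begin{Thm} \label{summ}
Let $(A,H,D)$ be a $p$-summable spectral triple associated to $\ca$, where $p>0$, and let $\ct$ be a semisplit extension of $\ca$.
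\begin{itemize}
\item[(i)] There is a $(p+1)$-summable spectral triple associated to $\ct$.
\item[(ii)] If $p>1$ and $\ca$ is nuclear, satisfies the UCT and has a faithful trace, then there is a $p$-summable one.
\item[(iii)] If the given triple is metric, then the triples in {\rm(i)} and {\rm(ii)} can be chosen metric.
\end{itemize}
\end{Thm}

\begin{proof}
By (\ref{sum}) with $D_i=D$ we may assume that no non-zero element of $\ca$ is compact on $H$. Let $\ct$ act on $H_1$, let $\sigma:\ca\to\ct$ be a unital completely positive section, and let $\pi$ be its Stinespring dilation. We are then in the situation of Section \ref{surgery}, and we take $\Sigma\subseteq A$.

(i) By (D), (\ref{far}) and (\ref{square}) there are numbers $R_k\ge1$ and isometries $v_k:L_k\to H[-R_k,R_k]$ with $\|(a_lv_k-v_kX_{a_l})|L_k^\circ\|\le2^{1-k}$ for $l\le k$. Choose integers $t_k\ge R_k$ such that
\[ J_k:=t_{k+1}-t_k-1\ge1,\qquad\sum_kt_k^{-p-1}\,\mathrm{rank}\,F_k<\infty. \]
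Let $H'$ be the direct sum of copies of $H$, one for each integer $n=t_k+j$ with $1\le j\le J_k$, and let $T_a$ be the diagonal action of $a$. On copy $j\ge1$ we let $V_k$ be $v_k$, as a map into the summand with number $t_k+j$. Then (\ref{inter}) holds. Since $a\mapsto T_a$ is a representation, Lemma \ref{glue} and Voiculescu's theorem allow us to identify $\ct$ with the extension generated by the $S_a$ and the compacts on $H_1\oplus H'$.

Take a real $g$ in $C_c^\infty(\br)$ with $g(s)=s$ on $[-1,1]$, and put $f_k(s):=s-R_kg(s/R_k)$. Fourier inversion gives $\|[f_k(D),a]\|\le C\|[D,a]\|$ with $C$ independent of $k$. On $H_1\oplus H'$ we define two commuting self-adjoint operators
\[ D_1:=\sum_kt_kF_k\oplus\bigoplus_nn,\qquad D_2:=0\oplus\bigoplus_nf_k(D), \]
where $k$ is determined by $t_k<n<t_{k+1}$. Since $D_2V_k=0$, we have $[D_2,S_a]=[D_2,0\oplus T_a]$, which is bounded. The operator $D_1$ commutes with $X_a^\circ\oplus T_a$, and $[D_1,Y_k(a)]=V_k(x_k(a)\otimes C_k)V_k^*$. So $[D_1,S_a]$ is bounded too. As the Dirac operator we take
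\[ \begin{pmatrix}D_2&D_1\\D_1&-D_2\end{pmatrix}, \]
and as the algebra we take the one generated by $1$, the $S_a$ and the matrix units of a joint eigenbasis.

The square of the Dirac operator is $D_1^2+D_2^2$ on each of the two summands. For $n\ge R_k$ we have $n^2+s^2\le C'(n^2+f_k(s)^2)$, and
\[ \sum_{n\ge1}(n^2+s^2)^{-(p+1)/2}\le C''(1+s^2)^{-p/2}. \]
We sum over the eigenvalues $s$ of $D$ and add the contribution from $H_1$. This shows that the triple is $(p+1)$-summable.

(ii) The flux of the trivial flow vanishes. By Theorem \ref{main} this flow has a quantization on $\ct$ whose counting function is asymptotic to $\lambda^{p'}$, where $1<p'<p$. As in the proof of Lemma \ref{lift}, every element of $\Sigma$ has a lift with bounded commutator. We use the unital *-algebra generated by such lifts and the matrix units of an eigenbasis.

(iii) In both cases we have a triple $(A_t,K,D_t)$ where $K$ consists of one or two copies of $H_1$, the algebra $A_t$ is spanned by a sequence $x_1,x_2,\dots$, and $\rho(A_t)\subseteq A$. The sets $\cl_k:=\sigma(\cl)\cup\{x_1,\dots,x_k\}$ are totally bounded, and $\pi(\rho(x))|H_1-x$ is compact for $x$ in $\ct$. By \cite{Ar} there is an increasing quasicentral approximate unit $(b_k)$ of finite rank for $\ck(H_1)$, with $b_0=0$, such that $g_k:=(b_k-b_{k-1})^{1/2}$ satisfies
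\[ \|\pi(\rho(x))g_k-g_kx\|\le4^{-k},\qquad x\in\cl_k,\ k\ge2. \]
We apply (D) to the range of $g_k$ and expand the square as in (\ref{square}). This gives isometries $v'_k$ from this range into $H$ such that $y_k:=v'_kg_k$ satisfies
\begin{equation} \label{yk}
\|\rho(x)y_k-y_kx\|\le C4^{-k},\qquad x\in\cl_k,\ k\ge1,
\end{equation}
for some constant $C$. We view $y_k$ as an operator on $K\oplus H$ which maps the first copy of $H_1$ into $H$, and we let $\ct$ act on $H$ through $\rho$. Then we form the sum (\ref{sum}) of the operators
\[ (D_t\oplus D)+2^k(y_k+y_k^*),\qquad k\ge1. \]
By (\ref{yk}) this is a spectral triple for $A_t$, and it has the required summability.

Let $x\in A_t$ be self-adjoint with commutator of norm at most $1$ and $\mu(\rho(x))=0$. The matrix entries of the commutator show that $\rho(x)\in\cl$ and $\|\rho(x)y_k-y_kx\|\le2^{-k}$. For $c:=x-\sigma(\rho(x))$ we get from (\ref{yk}) that
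\[ \|g_kc\|=\|y_kc\|\le(1+C)2^{-k}. \]
Since $1-b_m=\sum_{k>m}g_k^2$, we have $\|(1-b_m)c\|\le(1+C)2^{-m}$ for all $m\ge0$. So the self-adjoint operators $c$ form a bounded set, which is uniformly approximated by its finite dimensional compressions $b_mcb_m$. This set and $\sigma(\cl)$ are both totally bounded, and the triple is metric.
\end{proof}

The next proposition shows that $p+1$ cannot be replaced by $p+c$ for any $c<1$, whatever representation and dense subalgebra we choose.

\begin{Prop}
For $n\ge2$ let $\ct_n\subseteq B(\ell^2(\bn^n))$ be the $n$-fold tensor power of the Toeplitz algebra. It is a semisplit extension of an algebra which has a $p$-summable spectral triple for every $p>n-1$, but $\ct_n$ has no $n$-summable spectral triple.
\end{Prop}

\begin{proof}
The extension is semisplit by nuclearity. If we evaluate the symbol of one tensor factor at a point of $\bt$, we get a representation of the quotient on $\ell^2(\bn^{n-1})$. Countably many of these form a faithful family. The number operator on $\ell^2(\bn^{n-1})$ is $p$-summable for $p>n-1$, and its commutators with a fixed polynomial in the shifts are bounded uniformly over the family. So (\ref{sum}) gives the first claim.

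Let $s$ be the unilateral shift and $e:=1-ss^*$. Put
\[ q_i:=e^{\otimes i}\otimes1^{\otimes(n-i)},\qquad v_i:=e^{\otimes(i-1)}\otimes s\otimes1^{\otimes(n-i)}. \]
Then
\begin{equation} \label{chain}
q_0=1,\qquad v_i^*v_i=q_{i-1},\qquad v_iv_i^*=q_{i-1}-q_i,\qquad q_n\ne0.
\end{equation}
Given a spectral triple on $\ct_n$, the elements with bounded commutator form a dense *-subalgebra which is stable under holomorphic functional calculus. We can successively replace the $v_i$ and $q_i$ by nearby elements of this subalgebra which satisfy (\ref{chain}). At step $i$ we approximate $v_i$, compress by the new $q_{i-1}$, take the polar decomposition, and define the new $q_i$ by (\ref{chain}).

Let $\xi$ be a unit vector in $\dom\,D$ with $q_n\xi=\xi$. The vectors $\xi_k:=v_1^{k_1}\cdots v_n^{k_n}\xi$, $k\in\bn^n$, are orthonormal, and $\|D\xi_k\|\le C(1+|k|)$. By Jensen's inequality
\[ \Tr(1+D^2)^{-n/2}\ge\sum_{k\in\bn^n}\big(1+C^2(1+|k|)^2\big)^{-n/2}=\infty.\qedhere \]
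\end{proof}

\section{Remarks on analytic K-homology}

By Theorem \ref{main}, the K-homology class of an extension puts no restriction on the growth of the eigenvalues beyond the linear rate. For smooth extensions the situation is different, since by \cite{DV} the non-zero classes over $S^{2n-1}$ cannot be represented with commutators in the Schatten class of order $n-1$. There is no conflict, because our constructions control the error terms only up to compact operators. For the same reason we do not claim that our triples are compressions of spectral triples on $\ca$, as those of Toeplitz type in \cite{CI,HZ} are. The commutator seminorm of a quantization sees only the direction of the flow on $\ca$, so it is usually not a Lip-norm.

The UCT was used only to produce one quantization, and Proposition \ref{add} does not need it. We have not decided whether it can be removed from Theorem \ref{main}, or what the right criterion is for flows without a faithful invariant trace.

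\end{document}
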